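\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}
\newcommand{\ps}{\pi^{\#}}
\newcommand{\pg}{\pi_{G}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\lrw}{\longrightarrow}
\newcommand{\QED}{\begin{flushright}{\bf Q.E.D.}\end{flushright}}

\title{{\bf The Lie algebroid of a Poisson action\\ as a Lie algebra of vector fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\label{sec_intro}

This note concerns a theorem of Lu \cite{lu}. A Lie group $G$ with a
Poisson structure $\pg$ is a {\bf Poisson Lie group} if its multiplication
is a Poisson map. An action
\[
\sigma: ~ G \times P \lrw P
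\]
on a Poisson manifold $(P,\pi)$ is a {\bf Poisson action} if $\sigma$ is a
Poisson map for the product structure on $G \times P$. Lu proved that the
transformation Lie algebroid $P \times \fg$ and the cotangent Lie algebroid
$T^*P$ then fit together into one Lie algebroid
\[
A ~=~ (P \times \fg) \bowtie T^*P .
\]
For a transitive action, the kernels of its anchor are the Lie algebras by
which Drinfeld \cite{dr} classified Poisson homogeneous spaces.

\bigskip
The bracket of $A$ is explicit, and the difficulty is its Jacobi identity.
We know of four kinds of proof. Lu checks it term by term, using the Lie
bialgebra of $G$ and the infinitesimal criterion for Poisson actions.
Bursztyn, Crainic and \v{S}evera \cite{bcs} realize $A$ as a Dirac
structure in the Courant algebroid $(TP \oplus T^*P) \times \fd$, where
$\fd$ is the Drinfeld double (see also \cite{bc} and \cite{al}). Terashima
\cite{te} and Kosmann-Schwarzbach \cite{ks} obtain $A$ by twisting a Lie
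bialgebroid with a solution of a Maurer--Cartan equation. Meinrenken
\cite{me} obtains it as a quotient $(TG \times T^*P)/G$, for an action of
$G$ which is not by Lie algebroid automorphisms but which preserves the
bracket of invariant sections. The last three methods also apply to more
general actions (quasi-Poisson or Dirac), which we do not consider.

\bigskip
We show that the bracket of $A$ is a commutator of vector fields, so that
its Jacobi identity needs no verification. Take a Poisson submersion
$\mu: S \rightarrow P$ with $S$ symplectic and with dense image; Darboux
charts provide one. On $G \times S$, let $x \in \fg$ act by minus its right
invariant vector field, and let $df$ act by the Hamiltonian vector field of
the function $(g,s) \mapsto f(g\mu(s))$. This assignment is one-to-one, and
it preserves brackets. The only computation needed is the Lie derivative
(\ref{eq_key}).

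The proof uses no double, Courant algebroid, graded bracket, auxiliary Lie
algebroid or quotient. It does not use the Lie bialgebra identities or the
infinitesimal criterion, nor even the Jacobi identities of $P \times \fg$
and $T^*P$. Beyond the definitions and calculus on manifolds, its one input
is the Darboux theorem for Poisson structures of constant rank, which has
nothing to do with $G$. No assumption of connectedness, completeness or
integrability is made. The action of $G$ on $A$ found by Lu becomes left
translation on $G \times S$.

\bigskip
The closest earlier work is \cite{me}, and the idea of passing to a product
with $G$ is due to Meinrenken. Our vector fields can be viewed as sections
of his $TG \times T^*P$ acting on $G \times S$. By working with the vector
fields themselves we avoid constructing that Lie algebroid, the action of
$G$ on it and the quotient, and one computation gives both the existence of
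the bracket and its formula. That $T^*P$ acts on a symplectic realization
of $P$ is classical \cite{cdw}. The space $G \times S$ is also reminiscent
of the groupoid in \cite[Section 8]{lu}, which is built, under
integrability hypotheses, from $G$ and a symplectic groupoid of $P$.

\section{Lie algebroids}
\label{sec_algebroids}

We follow the sign conventions of \cite{lu}. Bivectors are regarded as
skew bilinear forms on covectors, and $\xi \ip w = w(\xi, \cdot)$.

A {\bf Lie algebroid} over $P$ is a vector bundle $A$ with a Lie bracket
$\{~,~\}$ on $\Gamma(A)$ and a bundle map $\rho: A \rightarrow TP$, the
anchor, which takes brackets to commutators and satisfies
\begin{equation}
\label{eq_leibniz}
\{a, ~ fb\} ~=~ f\{a, ~ b\} + (\rho(a) f)\, b, \qquad f \in C^{\infty}(P).
\end{equation}

\bigskip
\noindent
{\bf Transformation Lie algebroids.} For a left action of $G$ on $P$ and
$x \in \fg$, let $\sigma_x$ be the vector field with flow
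$p \mapsto \exp(tx)p$. Sections of $P \times \fg$ are functions
$\bx: P \rightarrow \fg$, and $x \in \fg$ also denotes a constant section.
The anchor is $\bx \mapsto -\sigma_{\bx}$, and the bracket is
\begin{equation}
\label{eq_trans}
\{\bx, ~ \by\} ~=~ [\bx, ~ \by]_{\fg} - \sigma_{\bx} \cdot \by
+ \sigma_{\by} \cdot \bx .
\end{equation}

\bigskip
\noindent
{\bf Cotangent bundle Lie algebroids.} For a Poisson manifold $(P,\pi)$ put
$\ps \alpha = -\alpha \ip \pi$. The anchor of $T^*P$ is $-\ps$, and the
bracket is
\begin{equation}
\label{eq_cot}
\{\alpha, ~ \beta\} ~=~ d\,\pi(\alpha, \beta) - \ps\alpha \ip d\beta
+ \ps\beta \ip d\alpha .
\end{equation}

\bigskip
Both brackets are skew and satisfy (\ref{eq_leibniz}), and
\begin{equation}
\label{eq_generators}
\{x, ~ y\} = [x, ~ y], \qquad \{df, ~ dh\} = d\,\pi(df, dh)
\end{equation}
for $x, y \in \fg$ and $f, h \in C^{\infty}(P)$. These facts are read off
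from the formulas, and they are all that we use.

\section{Poisson Lie groups and Poisson actions}
\label{sec_poi}

Let $(G, \pg)$ be a Poisson Lie group. Write $l_g$ and $r_g$ for left and
right translations, and $w^R$ for the right invariant extension of
$w \in \wedge \fg$. Put $c(g) = r_{g^{-1}} \pg(g) \in \wedge^2 \fg$, and let
$\delta: \fg \rightarrow \wedge^2 \fg$ be the derivative of $c$ at $e$.

To say that multiplication is a Poisson map is to say that
$\pg(gh) = l_g \pg(h) + r_h \pg(g)$. Thus $\pg(e) = 0$, and
\begin{equation}
\label{eq_mult}
(l_g)_* \pg ~=~ \pg - c(g)^R .
\end{equation}
The flow of $x^R$ is $l_{\exp tx}$, so differentiating (\ref{eq_mult}) gives
\begin{equation}
\label{eq_delta}
L_{x^R} \pg ~=~ \delta(x)^R .
\end{equation}

The bracket of $\fg^*$ is defined by $([\xi, \eta], x) = \delta(x)(\xi,\eta)$,
and $ad^*_{\xi}x$ by $(ad^*_{\xi} x, \eta) = -(x, [\xi, \eta])$. For us
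this is only a notation:
\[
ad^*_{\xi} x ~=~ -\xi \ip \delta(x), \qquad x \in \fg, ~ \xi \in \fg^* .
\]
Finally, an action of $G$ on $P$ assigns to a $1$-form $\alpha$ the
$\fg^*$-valued function $\phi(\alpha)$ given by
$(\phi(\alpha), x) = (\alpha, \sigma_x)$.

\section{The Lie algebroid $A = (P \times \fg) \bowtie T^*P$}
\label{sec_A}

For a $1$-form $\alpha$ and a section $\bx = \sum_i f_i x_i$, where
$x_i \in \fg$, set
\begin{equation}
\label{eq_D}
D_{\alpha} \bx ~=~ -\ps(\alpha) \cdot \bx + ad^*_{\phi(\alpha)} \bx,
\qquad
D_{\bx} \alpha ~=~ -\sum_i f_i \, L_{\sigma_{x_i}} \alpha .
\end{equation}
These are the operators of \cite{lu}. The second is written there as
\[
(D_{\bx}\alpha, Y) ~=~ -\sigma_{\bx}(\alpha, Y)
+ (\alpha, [\sigma_{\bx}, Y] + \sigma_{Y \cdot \bx})
\]
for vector fields $Y$, which is the same thing because
$[\sigma_{\bx}, Y] + \sigma_{Y \cdot \bx} = \sum_i f_i [\sigma_{x_i}, Y]$.

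\begin{thm}[{\cite[Theorem 4.1]{lu}}]
\label{thm_A}
For any Poisson action $\sigma$ of a Poisson Lie group $G$ on a Poisson
manifold $P$, the bundle $A = (P \times \fg) \oplus T^*P$ is a Lie
algebroid with anchor $\rho = -\sigma - \ps$, in which $P \times \fg$ and
$T^*P$ are Lie subalgebroids and
\begin{equation}
\label{eq_mixed}
\{\bx, ~ \alpha\} ~=~ -D_{\alpha} \bx + D_{\bx} \alpha .
\end{equation}
\end{thm}

We prove this in Section \ref{sec_proof}. For a constant section
$x \in \fg$, formula (\ref{eq_mixed}) reads
\begin{equation}
\label{eq_constant}
\{x, ~ \alpha\} ~=~ \phi(\alpha) \ip \delta(x) - L_{\sigma_x} \alpha .
\end{equation}

\section{Proof of Theorem}
\label{sec_proof}

Define a skew bracket on $\Gamma(A)$ by (\ref{eq_trans}), (\ref{eq_cot})
and (\ref{eq_mixed}). Three things are required of it:

1) the derivation law (\ref{eq_leibniz});

2) the Jacobi identity;

3) the identity $\rho\{a, b\} = [\rho(a), \rho(b)]$.

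\bigskip
For 1), only mixed brackets remain to be considered. By (\ref{eq_D}), each
operator $D_a b$ is $C^{\infty}(P)$-linear in $a$ and satisfies
$D_a(fb) = fD_a b + (\rho(a)f)b$. This gives 1). We deduce 2) and 3) from
two lemmas.

\begin{lem}
\label{lem_S}
There are a symplectic manifold $(S, \pi_S)$, whose components may have
different dimensions, and a Poisson submersion $\mu: S \rightarrow P$ with
dense image.
\end{lem}

Give $M = G \times S$ the product Poisson structure $\Pi = \pg + \pi_S$,
and set
\[
q: ~ M \lrw P: ~~ (g, s) \longmapsto g\mu(s).
\]
The map $q = \sigma \circ ({\rm id} \times \mu)$ has dense image, and it is
Poisson because $\sigma$ and $\mu$ are. It is equivariant for left
translations on the factor $G$, so $x^R$, regarded as a vector field on
$M$, is $q$-related to $\sigma_x$. To a section
$a = \sum_i f_i x_i + \alpha$ of $A$ we attach the vector field
\begin{equation}
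\label{eq_V}
V_a ~=~ -\sum_i (q^*f_i)\, x_i^R ~+~ q^*\alpha \ip \Pi
\end{equation}
on $M$. The two properties of $q$ just stated, Poisson and equivariant,
give
\begin{equation}
\label{eq_related}
V_{fa} = (q^*f)\, V_a, \qquad V_a(q^*f) = q^*(\rho(a) f), \qquad
f \in C^{\infty}(P).
\end{equation}

\begin{lem}
\label{lem_V}
The linear map $a \mapsto V_a$ is one-to-one, and $[V_a, V_b] = V_{\{a,b\}}$.
\end{lem}

Statement 2) now follows from the Jacobi identity for vector fields.
Statement 3) follows because both of its sides are $q$-related to
$[V_a, V_b]$, and $q$ has dense image. It remains to prove the lemmas.

\bigskip
\noindent
{\bf Proof of Lemma \ref{lem_S}.} In any nonempty open subset of $P$, the
points where the rank of $\pi$ is largest form a nonempty open set. Hence
the rank is locally constant on a dense open set. By the Darboux--Lie
theorem \cite[Section 2]{we}, near a point where the rank is locally
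constant there is a chart $U$ with coordinates
$u_1, \ldots, u_m, v_1, \ldots, v_m, z_1, \ldots, z_k$ in which
$\pi = \sum_i \partial_{u_i} \wedge \partial_{v_i}$. On
$U \times \mathbb{R}^k$, with new coordinates $t_1, \ldots, t_k$, the
bivector field $\pi + \sum_j \partial_{z_j} \wedge \partial_{t_j}$ is
symplectic, and the projection to $U$ is Poisson. Cover the dense open set
by countably many such charts, and let $S$ be the disjoint union of the
corresponding spaces $U \times \mathbb{R}^k$.
\QED

\noindent
{\bf Proof of Lemma \ref{lem_V}.} Let $a = \bx + \alpha$. Since
$\pg(e) = 0$ and $q(e, \cdot) = \mu$,
\[
V_a(e, s) ~=~ \big( -\bx(\mu(s)), ~ (\mu^*\alpha \ip \pi_S)(s) \big)
~\in~ \fg \oplus T_sS .
\]
As $\pi_S$ is nondegenerate and $\mu$ is a submersion, $V_a = 0$ forces $a$
to vanish on $\mu(S)$, and hence on $P$.

By (\ref{eq_leibniz}) and (\ref{eq_related}), the difference
$[V_a, V_b] - V_{\{a,b\}}$ is multiplied by $q^*f$ when $a$ or $b$ is
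multiplied by $f$. Locally on $P$, constant sections and exact forms
generate $\Gamma(A)$. So it suffices to treat these, and there are three
cases.

(i) For $x, y \in \fg$ we have
$[V_x, V_y] = [x^R, y^R] = -[x,y]^R = V_{\{x,y\}}$.

(ii) The field $V_{df}$ is the Hamiltonian vector field of $q^*f$. So
$[V_{df}, V_{dh}]$ is the Hamiltonian vector field of
$\Pi(q^*df, q^*dh) = q^*\pi(df, dh)$, which is $V_{\{df, dh\}}$ by
(\ref{eq_generators}).

(iii) Let $x \in \fg$ and let $\alpha$ be a $1$-form. For every
$y \in \fg$, the field $y^R$ is $q$-related to $\sigma_y$. Hence
$L_{x^R} q^*\alpha = q^* L_{\sigma_x}\alpha$ and
$(q^*\alpha, y^R) = q^*(\phi(\alpha), y)$. The latter gives
\begin{equation}
\label{eq_contract}
-q^*\alpha \ip w^R ~=~ V_{\phi(\alpha) \ip w}, \qquad w \in \wedge^2 \fg .
\end{equation}
Also $L_{x^R}\Pi = \delta(x)^R$ by (\ref{eq_delta}). Therefore
\begin{equation}
\label{eq_key}
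\begin{aligned}
{[V_x, V_{\alpha}]} ~&=~ -L_{x^R}(q^*\alpha \ip \Pi) \\
&=~ -q^*\alpha \ip \delta(x)^R ~-~ (q^* L_{\sigma_x}\alpha) \ip \Pi \\
&=~ V_{\phi(\alpha) \ip \delta(x)} ~-~ V_{L_{\sigma_x}\alpha},
\end{aligned}
\end{equation}
and this is $V_{\{x, \alpha\}}$ by (\ref{eq_constant}).
\QED

The proof of Theorem \ref{thm_A} is complete.

\begin{rem}
{\em
The facts from which the proof in \cite{lu} starts are now consequences.
In the Jacobi identities for $(\bx, \by, \alpha)$ and $(\bx, \alpha, \beta)$,
take components in the two summands of $A$. Two of the four resulting
equations say that the operators (\ref{eq_D}) are representations of
$P \times \fg$ and $T^*P$ on each other. The other two are
\cite[Lemma 6.1]{lu}. The mixed case of 3) is \cite[Lemma 6.2]{lu}.
}
\end{rem}

\begin{rem}
{\em
The proof also covers infinitesimal actions, that is, anti-homomorphisms
$x \mapsto \sigma_x$ with $L_{\sigma_x}\pi = \sigma_{\delta(x)}$. Such an
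action integrates to a local action of $G$. This defines $q$ on a
neighborhood of $\{e\} \times S$, with $x^R$ still $q$-related to
$\sigma_x$, and we may take the neighborhood to be a union of paths
$(\exp tx, s)$, $0 \leq t \leq 1$. The expression
$E(\alpha, \beta) = \Pi(q^*\alpha, q^*\beta) - q^*\pi(\alpha, \beta)$
vanishes on $\{e\} \times S$. By (\ref{eq_delta}) and the hypothesis on
$\sigma$,
\[
x^R E(\alpha, \beta) ~=~ E(L_{\sigma_x}\alpha, \beta)
+ E(\alpha, L_{\sigma_x}\beta).
\]
This is a linear differential equation for $E$ along each path, so $E = 0$
and $q$ is Poisson. The argument above then applies unchanged on this
neighborhood.
}
\end{rem}

\section{The action of $G$ on $A$}
\label{sec_action}

Lu also shows that $A$ is a Harish-Chandra Lie algebroid
\cite[Proposition 4.3]{lu}. This can be read off from the same vector
fields. For $g \in G$, $x \in \fg$ and $\alpha \in T_p^*P$, write
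$g\alpha = (g^{-1})^*\alpha \in T^*_{gp}P$, and set
\begin{equation}
\label{eq_G-on-A}
g \cdot (x + \alpha) ~=~ Ad_g x + \phi(g\alpha) \ip c(g) + g\alpha
~\in~ A_{gp}.
\end{equation}
On sections, put $(g \cdot a)(gp) = g \cdot a(p)$.

\begin{prop}
\label{prop_action}
Formula (\ref{eq_G-on-A}) defines an action of $G$ on $A$ by Lie algebroid
automorphisms. It restricts to the adjoint action on the constant sections,
and $\frac{d}{dt}\big|_{t=0} \exp(tx) \cdot a = \{x, a\}$.
\end{prop}

\noindent
{\bf Proof.} Let $l_g$ act on the first factor of $M$. We claim that
\[
(l_g)_* V_a ~=~ V_{g \cdot a}.
\]
Since $q$ is equivariant, it suffices to take $a = x$ or $a = \alpha$. The
first case is $(l_g)_* x^R = (Ad_g x)^R$. In the second, (\ref{eq_mult})
and (\ref{eq_contract}) give
\[
(l_g)_* V_{\alpha} ~=~ q^*(g\alpha) \ip \big(\Pi - c(g)^R\big)
~=~ V_{g\alpha} + V_{\phi(g\alpha) \ip c(g)} .
\]
This proves the claim. The maps $(l_g)_*$ form an action and preserve
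commutators, so by Lemma \ref{lem_V} the maps $a \mapsto g \cdot a$ form an
action and preserve brackets. They commute with the anchor by
(\ref{eq_related}). Finally,
$\frac{d}{dt}\big|_{t=0} (l_{\exp tx})_* V_a = -[x^R, V_a] = V_{\{x,a\}}$.
\QED

\end{document}
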